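\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ME}{\mathcal{M}_{\mathcal{E}}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{All monoid acts have flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every act over every monoid has a flat cover, and give a sharp bound on its cardinality. Cox had obtained flat covers over right-reversible monoids whose flat acts are closed under Rees extensions. We remove both hypotheses, and show that the second fails for a monoid with zero of order seven. We also treat two stronger notions of flatness. Condition (P) covers exist over all monoids if and only if there is a proper class of weakly compact cardinals. Strongly flat covers exist over a given monoid if and only if its indecomposable strongly flat acts are bounded in size. The proof for flat covers rests on a cofibrantly generated class of monomorphisms defined by tensor products, without reference to Rees quotients.
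\end{abstract}

\maketitle

\section{Introduction}

Bican, El Bashir and Enochs \cite{BEE} proved that all modules have flat covers, confirming Enochs' \emph{Flat Cover Conjecture} (FCC). Bailey and Renshaw \cite{BR1} took up the same problem in the category Act-$S$ of right acts over a monoid $S$, where an act $F$ is flat if $F\otimes -$ preserves monomorphisms. They obtained flat covers when the indecomposable flat acts are bounded in size, which includes the right-cancellative case \cite{BR2} but not all monoids. In \cite{BRwfs} they proposed to adapt Rosick\'y's proof for modules \cite{Ros}. This led them to ask whether the class $\mathcal F$-Mono of monomorphisms with flat Rees quotient is cofibrantly generated, either in Act-$S$ or, when $S$ has a left zero, in the category Act$_0$-$S$ of acts with exactly one fixed point.

Cox \cite[Theorem 1.3]{Cox} showed that, once the empty act is admitted, $\mathcal F$-Mono is cofibrantly generated exactly when it is closed under composition and $S$ is right-reversible. He deduced the FCC for right-reversible monoids whose flat acts are closed under Rees extensions. He also proved it for monoids whose principal right ideals form a chain, and conjectured it for all right-reversible monoids \cite[Theorem 1.5 and Conjecture 7.1]{Cox}. His criterion for cofibrant generation has since been extended to locally presentable categories \cite{CKR}, but we know of no further cases of the FCC for acts. We prove that no hypothesis on $S$ is needed.

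\begin{theorem}\label{thm_FCC}
Let $S$ be any monoid and let $\kappa=|S|+\aleph_0$. Every $S$-act $M$ has a flat cover, of cardinality at most $(|M|+2)^{\kappa}$. If $S$ has a left zero, the same holds in Act$_0$-$S$.

The bound is sharp: for all infinite cardinals $\kappa\le\lambda$ there are a monoid of size $\kappa$ and an act of size $\lambda$ over it whose flat cover has size $\lambda^\kappa$.
\end{theorem}

The same proof gives weakly flat, principally weakly flat and torsion-free covers over every monoid.

If $S$ is not right-reversible, no Rees quotient by a nonempty subact is flat (see \cite[Section 4]{Cox}), so we need a substitute for $\mathcal F$-Mono. Call $A\to B$ a \textbf{flat extension} if the canonical map
\begin{equation}\label{eq_corner}
(A\otimes Y)\sqcup_{A\otimes X}(B\otimes X)\longrightarrow B\otimes Y
\end{equation}
is injective for every monomorphism $X\to Y$ of possibly empty left acts. The case $X=\emptyset$ says that $A\otimes Y\to B\otimes Y$ is injective for all $Y$. We call a map with this last property \textbf{$\otimes$-pure}. Let $\overline{\text{Act}}$-$S$ be Act-$S$ with the empty act adjoined.

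\begin{theorem}\label{thm_Gen}
For every monoid $S$, the class of flat extensions is cofibrantly generated in $\overline{\text{Act}}$-$S$. If $S$ is right-reversible, this class consists of the $\otimes$-pure monomorphisms with flat Rees quotient.
\end{theorem}

The change of class is necessary even for right-reversible monoids. The next theorem supplies an example of the kind suspected in \cite[Section 7]{Cox}. It shows that both questions of Bailey and Renshaw, as formulated in \cite[Questions 1.1 and 1.2]{Cox}, have negative answers in general.

\begin{theorem}\label{thm_Ex}
There are a seven-element monoid $S$ with zero and acts $A\subset B$ in Act$_0$-$S$ such that $A$ and $B/A$ are flat but $B$ is not. For this monoid $\mathcal F$-Mono is not closed under composition, and so is not cofibrantly generated, in any of Act-$S$, $\overline{\text{Act}}$-$S$ and Act$_0$-$S$.
\end{theorem}

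We next ask how far Theorem \ref{thm_FCC} extends along the implications
\[
\text{strongly flat}\implies\text{Condition (P)}\implies\text{flat}.
\]
For the class $\CP$ of acts satisfying Condition (P), the existence of covers turns out to be a large cardinal axiom. (See \cite{CPT} for links between large cardinals and approximation properties of abelian groups.)

\begin{theorem}\label{thm_P}
There is a countable monoid $S_*$ for which the following are equivalent.
\begin{enumerate}
\item\label{P_all} Every act over every monoid has a $\CP$-cover.
\item\label{P_one} Every $S_*$-act has a $\CP$-precover.
\item\label{P_wc} There is a proper class of weakly compact cardinals.
\end{enumerate}
Moreover, there is an explicit $S_*$-act of size at most $2^{\aleph_0}$ that has a $\CP$-cover if and only if a weakly compact cardinal exists.
\end{theorem}

For the class $\SF$ of strongly flat acts, Kruml \cite{Kruml} showed that covers can fail to exist, and Bailey and Renshaw \cite{BRnote} asked for necessary and sufficient conditions. Cox \cite[Theorem 1.6]{Cox} proved that cofibrant generation of $\SF$-Mono forces a bound on the indecomposable strongly flat acts. We show that a single precover already forces such a bound. Thus the sufficient condition of \cite[Corollary 4.14]{BR1} is also necessary.

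\begin{theorem}\label{thm_SF}
The following conditions on a monoid $S$ are equivalent.
\begin{enumerate}
\item\label{SF_all} Every $S$-act has an $\SF$-cover.
\item\label{SF_one} The act of right congruences on $S$ has an $\SF$-precover.
\item\label{SF_bd} The indecomposable strongly flat $S$-acts are bounded in size.
\end{enumerate}
\end{theorem}

Theorems \ref{thm_FCC} and \ref{thm_Gen} follow from Lemma \ref{lem_Key}. It says that if $A\subseteq B$ is a flat extension and $N$ is an elementary substructure of the pair $(B,A)$, then $N\cap A\subseteq N$ and $A\cup N\subseteq B$ are flat extensions. The strategy of cutting a map into these two pieces is Cox's ``almost everywhere effectiveness''. The new observation is that it always succeeds for $\otimes$-purity, although it can fail for purity defined by systems of equations (see Remark \ref{rem_pure}). An equality $b\otimes y=b'\otimes y'$ is witnessed by a formula whose only parameters are $b$ and $b'$. If one of these lies in $N$, elementarity moves the other into $N$.

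\section{Acts, tensor products and covers}

We work in ZFC, and refer to \cite{KKM} for acts and to \cite{Jech} for set theory. Acts are right acts unless stated otherwise. Acts to be covered, and their covers, are nonempty. Elsewhere we allow the empty act, which counts as flat. The \textbf{Rees quotient} $B/A$ collapses the subact $A$ to a point, with $B/\emptyset=B$. An act with exactly one fixed point is \textbf{centered}. The monoid $S$ is \textbf{right-reversible} if $Ss\cap St\neq\emptyset$ for all $s,t\in S$. This holds if and only if the one-point act $\Theta$ is flat \cite[III.12]{KKM}.

For a right act $B$ and a left act $Y$, the set $B\otimes Y$ is the quotient of $B\times Y$ by the equivalence relation generated by $(bs,y)\sim(b,sy)$. The functor $-\otimes Y$ is left adjoint to $Z\mapsto Z^Y$, so it preserves colimits. Colimits of acts are computed on underlying sets.

We view acts as first-order structures with one unary function symbol for each element of $S$. For a sequence $\sigma=(s_1,t_1,\dots,s_n,t_n)$ in $S$, let $\delta_\sigma(w,w')$ be the formula
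\[
\exists w_1\dots\exists w_n\Big(w=w_1s_1\ \wedge\bigwedge_{1\le i<n}w_it_i=w_{i+1}s_{i+1}\ \wedge\ w_nt_n=w'\Big).
\]
Say that $\sigma$ \textbf{links} $y$ to $y'$ in $Y$ if there are $y=y_0,y_1,\dots,y_n=y'$ in $Y$ with $s_iy_{i-1}=t_iy_i$ for $1\le i\le n$. The following is the standard description of equality in a tensor product \cite[II.5]{KKM}.

\begin{fact}\label{fact_toss}
We have $b\otimes y=b'\otimes y'$ in $B\otimes Y$ if and only if $B\models\delta_\sigma(b,b')$ for some $\sigma$ that links $y$ to $y'$.
\end{fact}

Let $\E$ be a class of monomorphisms of left acts. An act $F$ is \textbf{$\E$-flat} if $F\otimes e$ is injective for all $e\in\E$. Taking all monomorphisms gives the flat acts. The inclusions of (principal) left ideals into $S$ give the (principally) weakly flat acts. The maps $S\to S$, $u\mapsto us$, with $s$ right-cancellable give the torsion-free acts.

An act $F$ satisfies \textbf{Condition (P)} if, whenever $xs=yt$ in $F$, there are $z\in F$ and $u,u'\in S$ with $x=zu$, $y=zu'$ and $us=u't$. It satisfies \textbf{Condition (E)} if, whenever $xs=xt$, there are $z\in F$ and $u\in S$ with $x=zu$ and $us=ut$. It is \textbf{strongly flat} if it satisfies both. All these classes of acts are closed under disjoint unions and directed colimits.

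Given a class $\mathcal X$ of acts, a map $\pi:Q\to M$ with $Q\in\mathcal X$ is an \textbf{$\mathcal X$-precover} if every map from a member of $\mathcal X$ to $M$ factors through $\pi$. It is an \textbf{$\mathcal X$-cover} if also every $j:Q\to Q$ with $\pi j=\pi$ is an automorphism. A flat cover in Act$_0$-$S$ means a cover by the class of centered flat acts.

\begin{fact}[{\cite[Theorem 4.11]{BR1}}]\label{fact_cover}
Let $\mathcal X$ be closed under isomorphisms and directed colimits. An act that has an $\mathcal X$-precover has an $\mathcal X$-cover.
\end{fact}

If $C\to M$ is a cover and $Q\to M$ is a precover, there are maps $C\to Q\to C$ over $M$, and their composite is an automorphism. Hence $|C|\le|Q|$.

For a class $\I$ of maps, $\cell(\I)$ is the class of transfinite compositions of pushouts of members of $\I$. A class is \textbf{cofibrantly generated} if it is the closure of some set of maps under pushouts, transfinite compositions and retracts.

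\section{Cellular generation of flat extensions}

Fix a monoid $S$ and a class $\E$ of monomorphisms of left acts, and put $\kappa=|S|+\aleph_0$.

\subsection{Closure properties}

Taking $Y=S$ shows that a $\otimes$-pure map is injective, and we treat it as an inclusion $A\subseteq B$. We then regard $A\otimes Y$ as a subset of $B\otimes Y$, and write
\[
D_Y(B,A)=(B\otimes Y)\setminus(A\otimes Y).
\]

\begin{definition}
$\ME$ is the class of $\otimes$-pure maps $A\subseteq B$ such that, for every $e:X\to Y$ in $\E$, the map $B\otimes e$ sends $D_X(B,A)$ injectively into $D_Y(B,A)$.
\end{definition}

For a $\otimes$-pure map, the domain of \eqref{eq_corner} is the disjoint union of $A\otimes Y$ and $D_X(B,A)$. So the condition says that \eqref{eq_corner} is injective for each $e\in\E$. In particular, $\ME$ is the class of flat extensions when $\E$ consists of all monomorphisms. Note also that
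\begin{equation}\label{eq_empty}
(\emptyset\to F)\in\ME\iff F\text{ is $\E$-flat}.
\end{equation}

The map \eqref{eq_corner} is the pushout-product familiar from homotopy theory. Tensor purity and the related notion of stability are central to Renshaw's work on amalgamation \cite{RenExt,RenFlat}, and the next lemma is a variant of known closure properties; compare \cite[Section 3]{BRwfs} and \cite[Section 4]{Cox}.

\begin{lemma}\label{lem_Closure}\
\begin{enumerate}[label=(\roman*)]
\item\label{cl_po} A pushout of a $\otimes$-pure map $f$ is $\otimes$-pure, and it lies in $\ME$ if and only if $f$ does.
\item\label{cl_tc} $\ME$ is closed under transfinite compositions and retracts.
\item\label{cl_un} If $(A_i)$ is a nonempty chain of subacts of $B$ and each $A_i\subseteq B$ is in $\ME$, then so is $\bigcup_iA_i\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{cl_po} Let $A'\to B'$ be a pushout of the $\otimes$-pure map $A\subseteq B$. Tensoring with $Y$ gives a pushout of an injection of sets. So $A'\otimes Y\to B'\otimes Y$ is injective. Moreover, the map $B\otimes Y\to B'\otimes Y$ sends $A\otimes Y$ into $A'\otimes Y$, and sends $D_Y(B,A)$ bijectively onto $D_Y(B',A')$. This map is natural in $Y$, which gives the equivalence.

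\ref{cl_tc} Let $(B_\alpha)_{\alpha\le\gamma}$ be a continuous chain whose successor steps lie in $\ME$. Then $(B_\alpha\otimes Y)_{\alpha\le\gamma}$ is a continuous chain of injections, and
\[
D_Y(B_\gamma,B_0)=\bigsqcup_{\alpha<\gamma}D_Y(B_{\alpha+1},B_\alpha).
\]
Each $e:X\to Y$ in $\E$ sends the $\alpha$th summand for $X$ injectively into the $\alpha$th summand for $Y$. So $B_0\subseteq B_\gamma$ is in $\ME$.

The maps $A\otimes Y\to B\otimes Y$ and \eqref{eq_corner} depend functorially on the arrow $A\to B$, and a retract of an injection is an injection. This gives closure under retracts.

\ref{cl_un} Let $A=\bigcup_iA_i$. Then $A\otimes Y$ is the colimit of the chain of subsets $A_i\otimes Y$ of $B\otimes Y$, which is their union. So $A\subseteq B$ is $\otimes$-pure, and $D_Y(B,A)=\bigcap_iD_Y(B,A_i)$ for every $Y$. The required property passes to these intersections.
\end{proof}

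\subsection{Restriction to elementary substructures}

For a subact $A$ of $B$, let $(B,A)$ be the act $B$ expanded by a unary predicate for $A$.

\begin{lemma}\label{lem_Key}
Suppose $A\subseteq B$ is in $\ME$ and $(N,N\cap A)\prec(B,A)$. Then both $N\cap A\subseteq N$ and $A\cup N\subseteq B$ are in $\ME$.
\end{lemma}

\begin{proof}
Put $N_0=N\cap A$ and let $Y$ be a left act. Each formula $\delta_\sigma$ is absolute between $N$ and $B$. Relativizing its quantifiers to the predicate shows that it is also absolute between $N_0$ and $A$. By Fact \ref{fact_toss}, the inclusions $N\subseteq B$ and $N_0\subseteq A$ are $\otimes$-pure. Since $A\subseteq B$ is $\otimes$-pure, we may regard $N_0\otimes Y$, $N\otimes Y$ and $A\otimes Y$ as subsets of $B\otimes Y$. In particular $N_0\subseteq N$ is $\otimes$-pure.

We use the following reflection property twice.
\begin{itemize}
\item[$(*)$] If $b\in B$, $y\in Y$ and $b\otimes y\in N\otimes Y$, then $b\otimes y=b^*\otimes y$ for some $b^*\in N$. If also $b\in A$, we can take $b^*\in N_0$.
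\end{itemize}
To prove it, write $b\otimes y=c\otimes y'$ with $c\in N$. Choose $\sigma$ linking $y$ to $y'$ with $B\models\delta_\sigma(b,c)$. The only parameter of the formula $\delta_\sigma(w,c)$ lies in $N$. So this formula has a solution $b^*\in N$, which can be taken in $A$ if $b\in A$. Then $b^*\otimes y=c\otimes y'=b\otimes y$.

The second part of $(*)$ gives
\begin{equation}\label{eq_meet}
(A\otimes Y)\cap(N\otimes Y)=N_0\otimes Y.
\end{equation}
The act $A\cup N$ is the pushout of $A$ and $N$ over $N_0$. Hence $(A\cup N)\otimes Y$ is the pushout of $A\otimes Y$ and $N\otimes Y$ over $N_0\otimes Y$. By \eqref{eq_meet}, this pushout is their union inside $B\otimes Y$. So $A\cup N\subseteq B$ is $\otimes$-pure, and for every $Y$ we have
\begin{equation}\label{eq_split}
\begin{aligned}
D_Y(N,N_0)&=D_Y(B,A)\cap(N\otimes Y),\\
D_Y(B,A\cup N)&=D_Y(B,A)\setminus(N\otimes Y).
\end{aligned}
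\end{equation}

Now let $e:X\to Y$ be in $\E$, and write $\bar e=B\otimes e$. By hypothesis, $\bar e$ sends $D_X(B,A)$ injectively into $D_Y(B,A)$. In view of \eqref{eq_split}, it remains to show that for $\xi\in D_X(B,A)$,
\[
\xi\in N\otimes X\iff\bar e(\xi)\in N\otimes Y.
\]
The forward implication is clear. Conversely, let $\xi=b\otimes x$ and suppose $b\otimes e(x)\in N\otimes Y$. By $(*)$ there is $b^*\in N$ with $\bar e(b^*\otimes x)=\bar e(\xi)$. Since $\bar e(\xi)\notin A\otimes Y$, we have $b^*\otimes x\notin A\otimes X$. Injectivity of $\bar e$ on $D_X(B,A)$ now gives $\xi=b^*\otimes x\in N\otimes X$.
\end{proof}

Let $\I_\E$ be a set of representatives, up to isomorphism, of the members of $\ME$ whose codomain has size at most $\kappa$. Then $|\I_\E|\le2^\kappa$.

\begin{theorem}\label{thm_Cell}
$\ME=\cell(\I_\E)$. In particular, $\ME$ is cofibrantly generated.
\end{theorem}

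\begin{proof}
By Lemma \ref{lem_Closure}, we need only show that each $A\subseteq B$ in $\ME$ lies in $\cell(\I_\E)$. We build a continuous chain of subacts $A_\alpha$ of $B$, starting from $A_0=A$, such that each $A_\alpha\subseteq B$ is in $\ME$. At limit stages this property is preserved by Lemma \ref{lem_Closure}\ref{cl_un}.

Suppose $A_\alpha\ne B$. The L\"owenheim--Skolem theorem gives $(N,N\cap A_\alpha)\prec(B,A_\alpha)$ with $|N|\le\kappa$ and $N\not\subseteq A_\alpha$. Put $A_{\alpha+1}=A_\alpha\cup N$. By Lemma \ref{lem_Key}, both $A_{\alpha+1}\subseteq B$ and $N\cap A_\alpha\subseteq N$ are in $\ME$. The latter is isomorphic to a member of $\I_\E$, and $A_\alpha\subseteq A_{\alpha+1}$ is a pushout of it. The chain is strictly increasing, so it reaches $B$.
\end{proof}

\section{Proof of Theorems \ref{thm_FCC} and \ref{thm_Gen}}

\begin{lemma}\label{lem_Fixed}
If $o$ is a fixed point of a flat act $F$, then $\{o\}\subseteq F$ is a flat extension.
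\end{lemma}

\begin{proof}
The constant map $r:F\to F$ with value $o$ is a retraction onto $\{o\}$, so the inclusion is $\otimes$-pure. Let $e:X\to Y$ be a monomorphism, so that $F\otimes e$ is injective. Suppose it sends $\xi\in F\otimes X$ into $\{o\}\otimes Y$. Then $\xi$ and $(r\otimes X)(\xi)$ have the same image, whence $\xi=(r\otimes X)(\xi)\in\{o\}\otimes X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Gen}}

The first assertion is a case of Theorem \ref{thm_Cell}. For the second, let $S$ be right-reversible and let $A\subseteq B$ be $\otimes$-pure. The case $A=\emptyset$ is \eqref{eq_empty}. Otherwise $\Theta\to B/A$ is the pushout of $A\subseteq B$ along $A\to\Theta$. By Lemma \ref{lem_Closure}\ref{cl_po}, it suffices to show that $\Theta\to B/A$ is a flat extension if and only if $B/A$ is flat.

If $B/A$ is flat, apply Lemma \ref{lem_Fixed}. Conversely, suppose $\Theta\to B/A$ is a flat extension. Since $\Theta$ is flat, the composite $\emptyset\to\Theta\to B/A$ is a flat extension, so $B/A$ is flat. \qed

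\begin{remark}\label{rem_pure}
Conjecture 7.2 of \cite{Cox} asserts the analogous cellular generation over right-reversible monoids, with purity defined by finite systems of equations. That version is false. Over the four-element semilattice $\{1,e,f,ef\}$ all acts are flat \cite{BM}, so the class in question is the retract-closed class of all equationally pure monomorphisms. By \cite{CFKMR}, this class is cofibrantly generated only if the principal right ideals form a chain. Here $eS$ and $fS$ are incomparable.
\end{remark}

\subsection{Proof of Theorem \ref{thm_FCC}}

We prove the first assertion for $\E$-flat covers, with $\E$ arbitrary. As in \cite{Ros} and \cite{Cox}, we use Quillen's small object argument. We spell it out in order to count elements.

Put $\nu=(|M|+2)^\kappa$. Build a continuous chain $(Q_\alpha)_{\alpha\le\kappa^+}$ with compatible maps $\pi_\alpha:Q_\alpha\to M$, starting from $Q_0=\emptyset$. At stage $\alpha$, consider all triples consisting of a member $A\subseteq B$ of $\I_\E$ and maps $f:A\to Q_\alpha$ and $g:B\to M$ with $\pi_\alpha f=g{\restriction}A$. Form $Q_{\alpha+1}$ by attaching, for each triple, a copy of $B$ along $f$. Define $\pi_{\alpha+1}$ on this copy by $g$. If $|Q_\alpha|\le\nu$, there are at most $2^\kappa\cdot\nu^\kappa\cdot|M|^\kappa=\nu$ triples. Since $\kappa^+\le\nu$, the act $Q=Q_{\kappa^+}$ has size at most $\nu$.

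The copies can be attached one at a time, so $\emptyset\to Q$ is in $\cell(\I_\E)=\ME$. Thus $Q$ is $\E$-flat. Any map into $Q$ from an act of size at most $\kappa$ lands in some $Q_\alpha$ with $\alpha<\kappa^+$. Hence $\pi=\pi_{\kappa^+}$ has the right lifting property with respect to $\I_\E$, and therefore with respect to $\cell(\I_\E)$. By Theorem \ref{thm_Cell} and \eqref{eq_empty}, this class contains $\emptyset\to F$ for every $\E$-flat $F$. So every map $F\to M$ factors through $\pi$. Taking $F=S$ shows that $Q\ne\emptyset$. Thus $\pi$ is an $\E$-flat precover, and Fact \ref{fact_cover} gives a cover of size at most $\nu$.

\smallskip
\emph{The centered case.} Suppose $S$ has a left zero $z$. Then $S$ is right-reversible, and the fixed points of an act are exactly its elements of the form $bz$. It follows that centered acts are closed under nonempty subacts, pushouts and directed colimits. Let $M$ be centered, let $\E$ consist of all monomorphisms, and let $\I_0$ consist of the members of $\I_\E$ between centered acts.

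Repeat the construction with $\I_0$ in place of $\I_\E$ and with $Q_0=\Theta$. The resulting $Q$ is centered, and it is flat because $\Theta$ is. If $F$ is centered and flat, then $\Theta\to F$ is a flat extension by Lemma \ref{lem_Fixed}. The proof of Theorem \ref{thm_Cell} decomposes it using inclusions between nonempty subacts of $F$, so it lies in $\cell(\I_0)$. Every map $F\to M$ preserves the fixed point, and hence lifts to $Q$. Now apply Fact \ref{fact_cover} to the class of centered flat acts.

\smallskip
\emph{Sharpness.} Let $S=\mathbb N^{(\kappa)}$ be the free commutative monoid on $\kappa$ generators, and let $G=\mathbb Z^{(\kappa)}$. The act $G$ is flat, being the directed union of the free acts $g+S$. For $g\in G$, let $n(g)$ be the finite set of coordinates at which $g$ is negative. Put
\[
M=\{(g,f):g\in G,\ f:n(g)\to\lambda\},\qquad (g,f)s=\big(g+s,\ f{\restriction}n(g+s)\big).
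\]
Then $|M|=\lambda$. The functions $c:\kappa\to\lambda$ give pairwise distinct homomorphisms $g\mapsto(g,c{\restriction}n(g))$ from $G$ to $M$. So if $C\to M$ is the flat cover, there are at least $\lambda^\kappa$ homomorphisms $\psi:G\to C$.

Since $C$ is flat and $S$ is cancellative, each $s\in S$ acts injectively on $C$. Given $g\in G$, choose $s\in S$ with $t=g+s\in S$. Then $\psi(g)s=\psi(0)t$. Hence $\psi$ is determined by $\psi(0)$, and $|C|\ge\lambda^\kappa$. \qed

\section{Proof of Theorem \ref{thm_Ex}}

Let $S$ be the monoid with zero generated by $s,t,n$, subject to
\[
s^2=st=s,\qquad t^2=ts=t,\qquad ns=sn,\qquad nt=tn,\qquad n^2=0.
\]
It is the Rees quotient of the product monoid $\{1,s,t\}\times\{1,n,0\}$ by the ideal $\{1,s,t\}\times\{0\}$. Its elements are $1,s,t,n,sn,tn,0$. The following table respects the relations, and so defines a centered act $B$ on five elements.
\[
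\begin{array}{c|ccccc}
 & a & an & b & bn & o\\\hline
\cdot\,s & bn & o & b & bn & o\\
\cdot\,t & o & o & b & bn & o\\
\cdot\,n & an & o & bn & o & o
\end{array}
\]
The subact $A=\{b,bn,o\}$ is isomorphic to $sS$. This is a retract of $S$, so $A$ is flat.

Next, $B/A\cong S/K$, where $K=sS\cup tS$. For a left act $Y$, the set $(S/K)\otimes Y$ is the quotient of $Y$ by the equivalence relation generated by the pairs $(ky,0y)$ with $k\in K$ and $y\in Y$. Thus distinct $y,y'$ are identified exactly when both lie in $KY$ and $0y=0y'$. Moreover, $y\in KY$ if and only if $sy=y$ or $ty=y$. These conditions are unchanged on passing to a subact containing $y$ and $y'$. So $B/A$ is flat.

Now let $Y=\{1,n,0\}$ be the quotient of the monoid $S$ by $s=t=1$, viewed as a left $S$-act. Let $X$ be its subact $\{n,0\}$. In $B\otimes Y$ we have
\[
b\otimes n=bn\otimes1=as\otimes1=a\otimes1=at\otimes1=o\otimes1=b\otimes0.
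\]
On the other hand, let $c\in B$, $u\in S$ and $x\in X$. Each of the equations $(cu,x)=(b,n)$ and $(c,ux)=(b,n)$ holds exactly when $c=b$, $x=n$ and $u\in\{1,s,t\}$. So $(b,n)$ is alone in its equivalence class in $B\times X$, and $b\otimes n\ne b\otimes0$ in $B\otimes X$. Hence $B$ is not flat.

Finally, $\{o\}\subseteq A$ and $A\subseteq B$ are maps between centered acts, and both are in $\mathcal F$-Mono. Their composite has Rees quotient $B$, so it is not in $\mathcal F$-Mono. \qed

\section{Proof of Theorem \ref{thm_P}}

In this section $\kappa$ no longer denotes $|S|+\aleph_0$. An uncountable cardinal $\kappa$ is \textbf{weakly compact} if every $c:[\kappa]^2\to2$ has a homogeneous set of size $\kappa$. Such a cardinal is strongly inaccessible, and every tree of height $\kappa$ with levels of size less than $\kappa$ has a branch of length $\kappa$ \cite[Chapter 9]{Jech}.

\subsection{Covers from a weakly compact cardinal}

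The congruences in the next proof are the usual transfinite approximations to bisimilarity. A similar limit at a weakly compact cardinal is used to build models of positive set theory \cite{FH}.

\begin{lemma}\label{lem_Upper}
If $M$ is an $S$-act and there is a weakly compact $\kappa>|S|+|M|$, then $M$ has a $\CP$-cover.
\end{lemma}

\begin{proof}
We show that every $f:F\to M$ with $F\in\CP$ factors through some $G\in\CP$ with $|G|\le2^\kappa$. The coproduct of a representative set of all maps to $M$ from such $G$ is then a $\CP$-precover, and Fact \ref{fact_cover} applies.

Define decreasing congruences $\sim_\alpha$ on $F$ for $\alpha<\kappa$, with classes $[x]_\alpha$. Let $\sim_0$ be the kernel of $f$, and take intersections at limits. Let $x\sim_{\alpha+1}y$ if $x\sim_\alpha y$ and
\[
\{[w]_\alpha:w\in F,\ wt=xr\}=\{[w]_\alpha:w\in F,\ wt=yr\}\quad\text{for all }r,t\in S.
\]
This is a congruence because $r$ ranges over $S$. By induction and inaccessibility, each $F_\alpha=F/{\sim_\alpha}$ has size less than $\kappa$. Let $G$ be the inverse limit of the $F_\alpha$. Then $|G|\le2^\kappa$, and $f$ factors as $F\to G\to F_0\to M$.

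Suppose $xs=yt$ in $G$, where $x=([x_\alpha]_\alpha)_{\alpha<\kappa}$ and $y=([y_\alpha]_\alpha)_{\alpha<\kappa}$. Put
\[
W_\alpha=\{(\zeta,u,u')\in F_\alpha\times S\times S:\ \zeta u=[x_\alpha]_\alpha,\ \zeta u'=[y_\alpha]_\alpha,\ us=u't\}.
\]
We have $x_{\alpha+1}s\sim_{\alpha+1}y_{\alpha+1}t$. Taking $r=1$ in the definition gives $w\sim_\alpha y_{\alpha+1}$ with $wt=x_{\alpha+1}s$. Condition (P) in $F$, applied to this equation, shows that $W_\alpha\ne\emptyset$. Under the projections, the sets $W_\alpha$ are the levels of a tree of height $\kappa$, and each has size less than $\kappa$. A branch of length $\kappa$ gives $z\in G$ and $u,u'\in S$ with $x=zu$, $y=zu'$ and $us=u't$. So $G\in\CP$.
\end{proof}

\subsection{The monoid $S_*$ and its acts of types}

For a nonempty set $Z$, let $T(Z)$ be the algebra of formal terms built from the generators $Z$ with one binary operation $*$. Let $T=T(\{v_0,v_1,\dots\})$. For $t_0,\dots,t_n\in T(Z)$, let $\la t_0,\dots,t_n\ra:T\to T(Z)$ be the homomorphism sending $v_i$ to $t_{\min(i,n)}$. Let $F(Z)$ be the set of all homomorphisms of this form. Put
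\[
S_*=F(\{v_0,v_1,\dots\})\cup\{\mathrm{id}_T\}.
\]
This is a countable monoid under composition. It acts on the right of each $F(Z)$ by composition, so that $y\la t_0,\dots,t_n\ra=\la y(t_0),\dots,y(t_n)\ra$.

\begin{lemma}\label{lem_FZ}
$F(Z)$ satisfies Condition (P).
\end{lemma}

\begin{proof}
Suppose $ys=y't$. List the generators occurring in the values of $y$ or $y'$, without repetition, as $a_0,\dots,a_n$. Then $z=\la a_0,\dots,a_n\ra$ maps $T_n=T(\{v_0,\dots,v_n\})$ isomorphically onto $T(\{a_0,\dots,a_n\})$. So $y=zu$ and $y'=zu'$ for some $u,u'\in S_*$ with values in $T_n$. Since $zus=zu't$ and $z$ is injective on $T_n$, we get $us=u't$.
\end{proof}

Fix an infinite cardinal $\mu$. For each limit ordinal $\theta>\mu$, consider the structure
\[
\mathfrak V_\theta=\big(V_\theta,\in,*,(\xi)_{\xi\le\mu}\big).
\]
Here $f*a=f(a)$ if $f$ is a function defined at $a$, and $f*a=\emptyset$ otherwise. The ordinal $\xi\le\mu$ is named by a constant symbol $\dot\xi$. Each $y\in F(V_\theta)$ assigns to $v_i$ the value of the term $y(v_i)$ in $\mathfrak V_\theta$. Let $\tp(y)$ be the set of first-order formulas that hold in $\mathfrak V_\theta$ under this assignment.

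For $u\in S_*$, let $\varphi^u$ result from $\varphi$ by substituting $u(v_i)$ for each free $v_i$, renaming bound variables as necessary. Then $\tp(yu)=\{\varphi:\varphi^u\in\tp(y)\}$. Hence
\[
M_\mu=\{\tp(y):y\in F(V_\theta)\text{ for some limit }\theta>\mu\}
\]
is an $S_*$-act under $\tp(y)u=\tp(yu)$, and each map $\tp:F(V_\theta)\to M_\mu$ is a homomorphism. There are $\mu$ formulas, so $M_\mu$ is a set of size at most $2^\mu$.

\subsection{A weakly compact cardinal from a precover}

\begin{lemma}\label{lem_Lower}
If $M_\mu$ has a $\CP$-precover, there is a weakly compact cardinal greater than $\mu$.
\end{lemma}

The proof occupies this subsection. A precover cannot keep all ordinals apart. This yields an ordinal $\kappa$ and an element that behaves like a new ordinal below $\kappa$ in an elementary extension. We then imitate the classical construction of an end-homogeneous set from such an ordinal.

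Let $\pi:G\to M_\mu$ be a $\CP$-precover, and fix a cardinal $\theta>|G|+\mu$. By Lemma \ref{lem_FZ} there is $h:F(V_\theta)\to G$ with $\pi h=\tp$. For a finite tuple $\bar a$ in $V_\theta$, put $[\bar a]=h(\la\bar a\ra)$.

For $g\in G$, write $g\Vdash\varphi$, and say that $g$ \textbf{forces} $\varphi$, if $\varphi\in\pi(g)$. The formulas forced by $g$ are exactly those true under some fixed assignment in some $\mathfrak V_{\theta'}$. In particular, they form a complete, consistent and deductively closed set. The formulas $t<t'$ and $t\le t'$ are understood to include the assertion that both terms are ordinals.

For $g_0,g_1\in G$, let $g_0\lhd g_1$ if there are $g\in G$ and $t,t'\in T$ with
\[
g_0=g\la t\ra,\qquad g_1=g\la t'\ra,\qquad g\Vdash t<t'.
\]
Let $\rk$ be the rank function on the well-founded part of $\lhd$, with value $\infty$ elsewhere. Thus $\rk(g_1)=\sup\{\rk(g_0)+1:g_0\lhd g_1\}$ for all $g_1$, where $\infty=\infty+1$ exceeds all ordinals. Put $\|t\|_g=\rk(g\la t\ra)$. For $z\in G$ and $u\in S_*$ we have
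\begin{equation}\label{eq_subst}
zu\Vdash\varphi\iff z\Vdash\varphi^u,\qquad\qquad\|t\|_{zu}=\|u(t)\|_z.
\end{equation}

\begin{claim}\label{cl_rank}
If $g\Vdash t\le t'$, then $\|t\|_g\le\|t'\|_g$. If $g$ forces that $t$ and $t'$ are ordinals, and $\|t\|_g=\|t'\|_g<\infty$, then $g\Vdash t=t'$.
\end{claim}

\begin{proof}
For the first assertion, we show that every $\lhd$-predecessor of $g\la t\ra$ is a predecessor of $g\la t'\ra$. Such a predecessor has the form $g'\la r\ra$, where $g'\Vdash r<r'$ and $g'\la r'\ra=g\la t\ra$. Condition (P) gives $g=zu$ and $g'=zu'$ with $u(t)=u'(r')$. Then $z\Vdash u'(r)<u(t)\le u(t')$, and so
\[
g'\la r\ra=z\la u'(r)\ra\lhd z\la u(t')\ra=g\la t'\ra.
\]
For the second assertion, if $g$ forced $t<t'$ or $t'<t$, the two ranks would differ.
\end{proof}

Since $\theta>|G|$, there is a least ordinal $\kappa<\theta$ with $\rk([\kappa])\ne\kappa$. We will show that $\kappa$ is weakly compact and greater than $\mu$. For $\xi<\kappa$, the element $[\xi,\kappa]$ witnesses $[\xi]\lhd[\kappa]$. So $\rk([\kappa])>\kappa$, and we can fix $d\lhd[\kappa]$ with $\rk(d)\ge\kappa$.

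A \textbf{condition} is an element $p\in G$, together with a tuple $\bar a=(a_1,\dots,a_n)$ of \textbf{parameters} from $V_\theta$, such that
\[
a_1=\kappa,\qquad p\la v_0\ra=d,\qquad p\la v_1,\dots,v_n\ra=[\bar a],\qquad p\Vdash v_0<v_1.
\]
Conditions exist: if $g,t,t'$ witness $d\lhd[\kappa]$, take $p=g\la t,t'\ra$ and $\bar a=(\kappa)$. A condition $q$ \textbf{extends} $p$ if its tuple of parameters begins with $\bar a$ and $q\la v_0,\dots,v_n\ra=p\la v_0,\dots,v_n\ra$. Extension is transitive. By \eqref{eq_subst}, it preserves the forced formulas in $v_0,\dots,v_n$ and the ranks of terms in these variables.

When working with a condition $p$, we write $x$ for $v_0$ and $a_i$ for $v_i$. Then $p$ forces every statement about its parameters that is true in $\mathfrak V_\theta$. Also $\|x\|_p\ge\kappa$, while $\|\xi\|_p=\xi$ for each parameter $\xi<\kappa$.

\begin{claim}\label{cl_cond}
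Let $p$ be a condition with parameters $\bar a=(a_1,\dots,a_n)$.
\begin{enumerate}[label=(\roman*)]
\item\label{c_ext} For every finite tuple $\bar b$ in $V_\theta$, some extension of $p$ has parameters $\bar a\bar b$.
\item\label{c_big} If $\beta<\kappa$ is a parameter of $p$, then $p\Vdash\beta<x$.
\item\label{c_dec} If $\lambda<\kappa$ and $f:\kappa\to\lambda$, there are $\xi<\lambda$ and an extension of $p$ that has $f$ and $\xi$ among its parameters and forces $f*x=\xi$.
\item\label{c_agree} If $\xi<\kappa$, then any two extensions of $p$ with $\xi$ among their parameters force the same formulas $\varphi(x,\bar a,\xi)$.
\end{enumerate}
\end{claim}

\begin{proof}
\ref{c_ext} Let $m$ be the length of $\bar a\bar b$. We have $p\la v_1,\dots,v_n\ra=[\bar a\bar b]\la v_0,\dots,v_{n-1}\ra$. Condition (P) gives $p=zu$ and $[\bar a\bar b]=zu'$, with $u(v_i)=u'(v_{i-1})$ for $1\le i\le n$. Put
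\[
q=z\la u(v_0),u'(v_0),\dots,u'(v_{m-1})\ra.
\]
Then $q\la v_0,\dots,v_n\ra=p\la v_0,\dots,v_n\ra$ and $q\la v_1,\dots,v_m\ra=[\bar a\bar b]$, as required.

\ref{c_big} Otherwise $p\Vdash x\le\beta$, and Claim \ref{cl_rank} gives $\kappa\le\|x\|_p\le\beta$.

\ref{c_dec} Take an extension $q$ with $f$ and $\lambda$ among its parameters. Then $q\Vdash f*x<\lambda$, so $\xi:=\|f*x\|_q$ is less than $\lambda$. Extend again to make $\xi$ a parameter. Now $f*x$ and $\xi$ both have rank $\xi$, so they are forced to be equal by Claim \ref{cl_rank}.

\ref{c_agree} Let $q,q'$ be the extensions, with $\xi$ represented by $v_j$ in $q$ and by $v_k$ in $q'$. Since $q\la v_0,\dots,v_n\ra=q'\la v_0,\dots,v_n\ra$, Condition (P) gives $q=zu$ and $q'=zu'$ with $u(v_i)=u'(v_i)$ for $i\le n$. By \eqref{eq_subst}, $\|u(v_j)\|_z=\xi=\|u'(v_k)\|_z$. So $z\Vdash u(v_j)=u'(v_k)$ by Claim \ref{cl_rank}. The assertion now follows from \eqref{eq_subst}.
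\end{proof}

From now on we use Claim \ref{cl_cond}\ref{c_ext} without comment to add parameters.

\smallskip
\emph{Step 1: $\kappa>\mu$.} Otherwise a condition $p$ forces $x<\dot\kappa$. Since $\pi(p)$ is realized in some $\mathfrak V_{\theta'}$, there is $\xi<\kappa$ with $p\Vdash x=\dot\xi$. An extension with parameter $\xi$ then forces $x=\xi$, contrary to \ref{c_big}.

\smallskip
\emph{Step 2: $\kappa$ is a regular cardinal.} Otherwise there are $\lambda<\kappa$, ordinals $\beta_\xi<\kappa$ for $\xi<\lambda$, and $f:\kappa\to\lambda$ such that $\gamma\le\beta_{f(\gamma)}$ for all $\gamma<\kappa$. By \ref{c_dec}, some condition forces $f*x=\xi$ for some $\xi<\lambda$. An extension with parameter $\beta_\xi$ forces $x\le\beta_\xi$, contrary to \ref{c_big}.

\smallskip
\emph{Step 3: $\kappa$ is weakly compact.} Let $c:[\kappa]^2\to2$, and fix a condition $p$ with $c$ among its parameters. By \ref{c_big} and \ref{c_agree}, for each $\xi<\kappa$ there is $i_\xi\in\{0,1\}$ such that every extension of $p$ with parameter $\xi$ forces $c(\{\xi,x\})=i_\xi$. We claim that
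\begin{equation}\label{eq_endhom}
\forall\beta<\kappa\ \ \exists\gamma\in(\beta,\kappa)\ \ \forall\xi\le\beta\quad c(\{\xi,\gamma\})=i_\xi.
\end{equation}
Suppose this fails for $\beta$. Choose $f:\kappa\to\beta+1$ with $c(\{f(\gamma),\gamma\})\ne i_{f(\gamma)}$ for all $\gamma\in(\beta,\kappa)$. By \ref{c_big} and \ref{c_dec}, there are $\xi\le\beta$ and an extension $q$ of $p$, with $\beta,f,\xi$ among its parameters, that forces $\beta<x<\kappa$ and $f*x=\xi$. It also forces the true statement
\[
\forall\gamma\,\big(\beta<\gamma<\kappa\ \wedge\ f*\gamma=\xi\ \to\ c(\{\xi,\gamma\})\ne i_\xi\big).
\]
So $q\Vdash c(\{\xi,x\})\ne i_\xi$, contrary to the choice of $i_\xi$. This proves \eqref{eq_endhom}.

By \eqref{eq_endhom} and regularity, we can recursively choose an increasing sequence $(\gamma_\eta)_{\eta<\kappa}$ in $\kappa$ with $c(\{\gamma_\eta,\gamma_{\eta'}\})=i_{\gamma_\eta}$ whenever $\eta<\eta'$. The value $i_{\gamma_\eta}$ is the same for $\kappa$ many $\eta$, and the corresponding $\gamma_\eta$ form a homogeneous set. This proves Lemma \ref{lem_Lower}. \qed

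\subsection{Conclusion of the proof}

In Theorem \ref{thm_P}, the implication \eqref{P_all}$\Rightarrow$\eqref{P_one} is trivial. Lemma \ref{lem_Lower}, applied to every $\mu$, gives \eqref{P_one}$\Rightarrow$\eqref{P_wc}. Lemma \ref{lem_Upper} gives \eqref{P_wc}$\Rightarrow$\eqref{P_all}. Since weakly compact cardinals exceed $2^{\aleph_0}$, the same two lemmas show that $M_{\aleph_0}$ has a $\CP$-cover if and only if a weakly compact cardinal exists. \qed

\section{Proof of Theorem \ref{thm_SF}}

The set $R$ of right congruences on $S$ is an $S$-act under
\[
\rho u=\{(s,t):(us,ut)\in\rho\}.
\]
Every act $F$ has a homomorphism $\ann:F\to R$, given by $\ann(x)=\{(s,t):xs=xt\}$. (In topos theory $R$ is known as the local state classifier \cite{Hora}.) Kruml's example, as presented in \cite{BRnote}, uses left cancellativity to force certain maps to be injective. Working over $R$ has the same effect for any monoid.

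The implication \eqref{SF_all}$\Rightarrow$\eqref{SF_one} is trivial. The implication \eqref{SF_bd}$\Rightarrow$\eqref{SF_all} is from \cite{BR1}: the coproduct of a representative set of maps from indecomposable strongly flat acts to $M$ is a precover of $M$, and Fact \ref{fact_cover} applies.

For \eqref{SF_one}$\Rightarrow$\eqref{SF_bd}, let $\pi:G\to R$ be an $\SF$-precover, and let $F$ be indecomposable and strongly flat. Choose $h:F\to G$ with $\pi h=\ann$. We show that $h$ is injective, so that $|F|\le|G|$.

By Condition (P), lying in a common cyclic subact is an equivalence relation on $F$. Its classes are subacts, so there is only one class. Thus any two elements of $F$ have the form $xs,xt$. Suppose $h(x)s=h(x)t$. Condition (E) in $G$ gives $h(x)=gu$ with $g\in G$ and $us=ut$. Since $\pi(g)$ is reflexive,
\[
(s,t)\in\pi(g)u=\pi(h(x))=\ann(x).
\]
Hence $xs=xt$. \qed

\section{Some Questions}

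Theorem \ref{thm_SF} characterizes the existence of strongly flat covers by a condition on acts, rather than on the multiplication of $S$.

\begin{question}
Is there a condition on the elements and ideals of $S$ that is equivalent to boundedness of its indecomposable strongly flat acts?
\end{question}

Closure under Rees extensions is not needed for flat covers. However, it still governs cofibrant generation of $\mathcal F$-Mono by \cite[Theorem 1.3]{Cox}, and it can fail by Theorem \ref{thm_Ex}.

\begin{question}
Over which right-reversible monoids are the flat acts closed under Rees extensions?
\end{question}

\begin{thebibliography}{99}

\bibitem{BR1} A. Bailey and J. Renshaw, \emph{Covers of acts over monoids and pure epimorphisms}, Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 589--617.

\bibitem{BR2} A. Bailey and J. Renshaw, \emph{Covers of acts over monoids II}, Semigroup Forum \textbf{87} (2013); arXiv:1207.2637.

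\bibitem{BRwfs} A. Bailey and J. Renshaw, \emph{Weak factorization systems for $S$-acts}, Semigroup Forum \textbf{89} (2014); arXiv:1302.0224.

\bibitem{BRnote} A. Bailey and J. Renshaw, \emph{A short note on strongly flat covers of acts over monoids}, Semigroup Forum \textbf{93} (2016), 416--422.

\bibitem{BEE} L. Bican, R. El Bashir and E. Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem{BM} S. Bulman-Fleming and K. McDowell, \emph{Absolutely flat semigroups}, Pacific J. Math. \textbf{107} (1983), 319--333.

\bibitem{Cox} S. Cox, \emph{The flat cover conjecture for monoid acts}, J. Lond. Math. Soc. (2) \textbf{112} (2025), no. 6, e70404. Numbering follows arXiv:2507.04155.

\bibitem{CFKMR} S. Cox, J. Feigert, M. Kamsma, M. Mazari-Armida and J. Rosick\'y, \emph{Cofibrant generation of pure monomorphisms in presheaf categories}, preprint, 2025.

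\bibitem{CKR} S. Cox, M. Kamsma and J. Rosick\'y, \emph{Cellular generation revisited}, arXiv:2606.11030.

\bibitem{CPT} S. Cox, A. Poveda and J. Trlifaj, \emph{Approximation properties of torsion classes}, arXiv:2406.02829.

\bibitem{FH} M. Forti and R. Hinnion, \emph{The consistency problem for positive comprehension principles}, J. Symbolic Logic \textbf{54} (1989), 1401--1418.

\bibitem{Hora} R. Hora, \emph{Internal parameterization of hyperconnected quotients}, Theory Appl. Categ. \textbf{42} (2024).

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{KKM} M. Kilp, U. Knauer and A. V. Mikhalev, \emph{Monoids, Acts and Categories}, de Gruyter, 2000.

\bibitem{Kruml} D. Kruml, \emph{On flat covers in varieties}, Comment. Math. Univ. Carolin. \textbf{49} (2008), 19--24.

\bibitem{RenExt} J. Renshaw, \emph{Extension and amalgamation in monoids and semigroups}, Proc. London Math. Soc. (3) \textbf{52} (1986), 119--141.

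\bibitem{RenFlat} J. Renshaw, \emph{Flatness and amalgamation in monoids}, J. London Math. Soc. (2) \textbf{33} (1986), 73--88.

\bibitem{Ros} J. Rosick\'y, \emph{Flat covers and factorizations}, J. Algebra \textbf{253} (2002), 263--274.

\end{thebibliography}

\end{document}
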